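\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sine}{\mathrm{Sine}_{\beta}}
\newcommand{\CBE}{\mathrm{C}\beta\mathrm{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Recovering missing levels in the thinned $\Sine$ process:\\ a phase transition at $\beta=8$}
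\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each point of the $\Sine$ process is deleted independently with probability $s$, and one tries to infer from the remaining points how many are missing in an interval of length $L$. We prove that this problem has a phase transition at $\beta=8$. If $\beta>8$ and $s$ is small, the number can be found exactly with probability close to $1$, uniformly in $L$. If $\beta<8$, every estimator has mean square error at least $c\log L$ for large $L$, where $c>0$ does not depend on $s$. For the determinantal sine process we also find the constant: for every $s>0$ the optimal error is asymptotic to $\pi^{-2}\log L$, the same as if nothing had been observed. The main tool is an exact comparison, in the convex order, between the circular $\beta$-ensemble and a Gaussian log-correlated field.
\end{abstract}

\section{Introduction}
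Let
\[
\beta>0,\qquad s\in(0,1),\qquad L>0,
\]
and let $X$ be the $\Sine$ point process \cite{KS,VV,Nakano}, normalized to have density $1$. For $\beta=2$ this is the determinantal process with kernel $\sin\pi(x-y)/(\pi(x-y))$. Delete each point of $X$ independently with probability $s$, and call $Y$ the set of remaining points. We refer to the points of $Y$ as \emph{observed levels} and to those of $X\setminus Y$ as \emph{missing levels}. Writing $X(A)$ for the number of points of $X$ in $A$, we consider
\begin{equation}\label{def V}
V(L)=\E\Big[\big(X(0,L]-\E[X(0,L]\mid Y]\big)^{2}\Big].
\end{equation}
This is the smallest mean square error with which the number of missing levels in $(0,L]$ can be estimated by someone who knows all of $Y$. In this paper we find the order of growth of $V(L)$ for every $\beta\neq 8$ and all small $s$.

We start with what is known. Ignoring $Y$ gives $V(L)\le\Var X(0,L]$. This variance is $O(\log L)$ for every $\beta$ \cite{NV}, and
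\begin{equation}\label{sine variance}
\Var X(0,L]=\frac{1}{\pi^{2}}\log L+O(1)\qquad\mbox{for }\beta=2,
\end{equation}
see e.g.\ \cite{Charlier}. On the other hand $Y(0,L]$ has variance of order $L$, so simply rescaling the observed count is much worse than ignoring it. An improvement has to exploit the positions of the observed levels.

Charlier \cite{Charlier} obtained large gap asymptotics for the generating function of the sine process. Following \cite{ChCl}, he applied them to the law of $X$ given that $Y$ has no point in a large interval, and he raised the question whether missing levels can be retrieved from the observed ones. Claeys and Glesner \cite{CG} showed that determinantal processes remain determinantal when conditioned on an entire thinned configuration. For general $\beta$, there has been recent progress on gap probabilities \cite{Gap1,Gap2} and on exponential moments \cite{BSZ,CMNN}. These results concern the unconditioned process. To our knowledge, the order of growth of \eqref{def V}, in which one conditions on a \emph{typical} incomplete spectrum, has not been determined before.

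\subsection{Main results}

\begin{theorem}\label{thm:large}
Let $\beta>8$. There exist $s_{0},c,C>0$, depending only on $\beta$, such that
\[
V(L)\le Cs^{c}\qquad\mbox{for all }s\in(0,s_{0}]\mbox{ and all }L>0.
\]
\end{theorem}

\begin{theorem}\label{thm:small}
Let $0<\beta<8$. There exist $c,C>0$, depending only on $\beta$, such that
\[
c\log L-C\log\frac{2}{s}\le V(L)\le C\log L\qquad\mbox{for all }s\in(0,1)\mbox{ and all }L\ge 2.
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Let $\beta=2$. For every $s\in(0,1)$,
\[
V(L)=\Big(\frac{1}{\pi^{2}}+o(1)\Big)\log L\qquad\mbox{as }L\to+\infty.
\]
\end{theorem}

The first two theorems have the following form in terms of probabilities.

\begin{corollary}\label{cor}
\emph{(a)} If $\beta>8$ and $s\le s_{0}$, then for every $L$ the integer nearest to $\E[X(0,L]\mid Y]$ equals $X(0,L]$ with probability at least $1-4Cs^{c}$.

\emph{(b)} If $\beta<8$, there is $c=c(\beta)>0$ such that for every $s\in(0,1)$, every $L\ge L_{0}(\beta,s)$ and every measurable function $g$,
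\[
\PP\big(|X(0,L]-g(Y)|\ge c\sqrt{\log L}\big)\ge c.
\]
\end{corollary}

In particular, recovery fails in the three classical symmetry classes $\beta=1,2,4$, however small the fraction of missing levels.

\begin{remark}
We do not treat the critical value $\beta=8$, nor the case $\beta>8$ with $s>s_{0}$. For $\beta<8$, $\beta\ne2$, we do not determine the constant in front of $\log L$.
\end{remark}

\subsection{Background and ideas of the proofs}

\paragraph{Thinning and rigidity.} Bohigas and Pato \cite{BP} proposed thinning as a model for experimental spectra in which some levels escape detection. Knowing the number of missing levels between two observed ones amounts to knowing the difference of their indices in the complete spectrum. For every $\beta$, the process $X$ is number rigid: the points outside a bounded interval determine the number of points inside \cite{Ghosh,CNrigid,DHLM}. Theorems \ref{thm:large} and \ref{thm:small} show that the situation depends on $\beta$ when the unobserved points are spread along the whole line.

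\paragraph{The value $8$.} This paragraph is heuristic and is not used in the proofs. Suppose that two configurations $X,X'$ are both plausible given $Y$, and that their counting functions differ by a unit step near some point $x$. Then one of them deviates from its mean on $[x-t,x+t]$ by at least $\frac12$, on logarithmic average over $1\le t\le\ell$. The integral $\int_{1}^{\ell}(X[x-t,x+t]-2t)\,dt/t$ is roughly Gaussian with variance $\beta^{-1}\log\ell$, so such a deviation has probability $\ell^{-\beta/8}$. There are about $\ell$ choices of $x$ at scale $\ell$. Places where a step can hide should therefore be rare if $\beta>8$ and abundant if $\beta<8$.

\paragraph{Related transitions.} The closest rigorous result that we know is due to Garban and Sep\'ulveda \cite{GS}. They proved that the planar discrete Gaussian free field can be reconstructed from its values modulo $2\pi/T$ for small $T$ but not for large $T$, without locating the threshold. We follow them in comparing two conditionally independent samples. In physics, Garratt, Weinstein and Altman \cite{GWA} predicted that weak density measurements of a Luttinger liquid, averaged over outcomes, start to matter at long distances at Luttinger parameter $\frac12$. This corresponds to $\beta=4$, and concerns the onset of partial information rather than exact recovery.

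\paragraph{Methods.} We need bounds on generating functions with an unbounded number of singularities at arbitrary mutual distances, with the sharp Gaussian exponent. We obtain them by combining the Killip--Nenciu model \cite{KN} with the Gaussian limit of its orthogonal polynomials, which is due to Chhaibi and Najnudel \cite{CN}. For $\beta>8$ we use a multiscale removal of neutral sets of charges, modelled on Fr\"ohlich and Spencer \cite{FS}; Marchetti and Klein \cite{MK} reached a sharp threshold for the planar Coulomb gas by a scheme of this kind. The use of disjoint annuli is borrowed from the vortex ball constructions \cite{Jerrard,Sandier}. For $\beta<8$ we use the standard rooted measure argument from Gaussian multiplicative chaos; see \cite{LN} for the chaos of the circular $\beta$-ensemble.

\paragraph{Outline.} Section \ref{sec:gauss} contains the Gaussian comparison. Section \ref{sec:multi} is a deterministic multiscale analysis, from which Theorem \ref{thm:large} is deduced in Section \ref{sec:proof large}. In Section \ref{sec:move} we show that for $\beta<8$ a missing level can be moved far away, and in Section \ref{sec:proof small} we deduce Theorem \ref{thm:small} and Corollary \ref{cor}. Theorem \ref{thm:two} is proved in Section \ref{sec:proof two}. The results that we quote are stated in Appendix \ref{app}. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $\beta$ and may change from line to line.

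\section{Comparison with a Gaussian field}\label{sec:gauss}

Let $\T_{N}=\R/N\mathbb{Z}$ and $\ee(z)=e^{2\pi iz/N}$. The ensemble $\CBE_{n}$ consists of $n$ points of $\T_{N}$ with joint density proportional to $\prod_{j<k}|\ee(x_{j})-\ee(x_{k})|^{\beta}$. We take $n=N$ unless stated otherwise. As $N\to\infty$, the periodic extension of $\CBE_{N}$ converges in law to the simple stationary point process $\Sine$ \cite{KS,Nakano}.

For a configuration $X=\{x_{1},\ldots,x_{n}\}$ with $n\le N$, put
\[
P(z)=P_{X}(z)=\prod_{j=1}^{n}\big(1-\ee(z-x_{j})\big),\qquad p_{k}=\sum_{j=1}^{n}\ee(-x_{j})^{k},
\]
so that $\log P(z)=-\sum_{k\ge1}p_{k}\ee(z)^{k}/k$ for $\im z>0$. From the identity
$|1-\ee(x+iy)|^{2}=4e^{-2\pi y/N}(\sin^{2}\frac{\pi x}{N}+\sinh^{2}\frac{\pi y}{N})$ we get
\begin{equation}\label{vertical}
|P(x+iy)|\le e^{2\pi y_{0}}|P(x+iy_{0})|\qquad\mbox{for }|y|\le y_{0}.
\end{equation}
For $\im z>0$, the numbers $\xi_{j}(z)=(1-\ee(z-x_{j}))^{-1}$ have real part greater than $\frac12$. Let $\E_{w}$ denote the average over Dirichlet$(\frac{\beta}{2},\ldots,\frac{\beta}{2})$ weights $w_{1},\ldots,w_{n}$, and define
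\[
\kappa(z)=\E_{w}\log\sum_{j=1}^{n}w_{j}\xi_{j}(z),\qquad H(z)=\log P(z)+\kappa(z).
\]
These are analytic functions determined by $X$, and
\begin{equation}\label{kappa basic}
|\im\kappa(z)|\le\frac{\pi}{2},\qquad|\kappa'(z)|\le\frac{C}{\im z},\qquad|P(z)|\le2e^{\re H(z)}.
\end{equation}
The second bound follows from the first. Finally, let $g_{1},g_{2},\ldots$ be independent standard complex Gaussians and
\[
G(z)=\sqrt{\frac{2}{\beta}}\sum_{k\ge1}\frac{g_{k}}{\sqrt{k}}\,\ee(z)^{k},\qquad\im z>0.
\]
We have $\E|G'(z)|^{2}\le C(\im z)^{-2}$ and, for $|z-\overline{z'}|\le N/2$,
\begin{equation}\label{cov}
\E[\re G(z)\re G(z')]=-\frac{1}{\beta}\log|1-\ee(z-\overline{z'})|=\frac{1}{\beta}\log\frac{N}{|z-\overline{z'}|}+O(1).
\end{equation}

\begin{proposition}\label{prop:domination}
For every $n\le N$, one can couple $X\sim\CBE_{n}$ and $G$ so that $H=\E[G\mid X]$. In particular $\E\,\Theta(H)\le\E\,\Theta(G)$ for every convex functional $\Theta\ge0$ that is continuous for locally uniform convergence.
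\end{proposition}

\begin{proof}
We use the variable $\zeta=\ee(z)$ and the random variables $\alpha_{k}$, $\eta$ of Appendix \ref{app:cbe}. For each $M$, the polynomial $P^{(M)}=\Phi_{M-1}^{*}\cdot(1-\eta\zeta b_{M-1})$ is distributed as $P_{X}$ for $X\sim\CBE_{M}$. We define $X$ by $P_{X}=P^{(n)}$. By \eqref{KN},
\begin{equation}\label{H cond}
H=\E[\log\Phi_{n-1}^{*}\mid X].
\end{equation}
The $\alpha_{k}$ are independent and rotation invariant, so each Taylor coefficient of $\log\Phi_{M}^{*}=\sum_{k<M}\log(1-\alpha_{k}\zeta b_{k})$ is a martingale in $M$. Moreover $\log\Phi_{M-1}^{*}$ is the average of $\log P^{(M)}$ over $\eta$. By \eqref{jack}, these martingales are therefore bounded in $L^{2}$, and converge in $L^{2}$.

The Schur parameters of $b_{M-1}$ start with $-\bar\alpha_{M-2},-\bar\alpha_{M-3},\ldots$, and $\alpha_{k}\to0$ in probability. Hence each Taylor coefficient of $\log(1-\eta\zeta b_{M-1})$ tends to $0$ in probability. So the limits of the martingales have the limiting joint law of $(-p_{k}/k)_{k\ge1}$ under $\CBE_{M}$, which is the law of the coefficients of $G$. We take these limits as the definition of $G$. Then $\log\Phi_{n-1}^{*}=\E[G\mid\alpha_{0},\ldots,\alpha_{n-2},\eta]$, and \eqref{H cond} gives the first claim. The second is Jensen's inequality.
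\end{proof}

The next lemma shows that $\kappa$ is a small correction far from the real axis.

\begin{lemma}\label{lem:kappa}
Let $n=N$ and $z=x+iy$ with $1\le y\le N$. For every configuration,
\[
e^{\re H(z)}\le C\big(|P(z)|+|P'(z)|\big),\qquad|\kappa(z)|\le C\big(|H'(z)|+y^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The variable $\sum_{j}w_{j}\xi_{j}$ has mean $\mu=N^{-1}\sum_{j}\xi_{j}=1+\frac{i}{2\pi}P'/P$, and $|\mu|\ge\frac12$. Since $|\xi_{j}|^{2}(1-|\ee(z)|^{2})=2\re\xi_{j}-1$, its variance is at most
\[
\frac{2}{\beta N^{2}}\sum_{j}|\xi_{j}|^{2}=\frac{2(2\re\mu-1)}{\beta N(1-e^{-4\pi y/N})}\le\frac{C|\mu|}{y}.
\]
Jensen's inequality gives $e^{\re\kappa}\le C|\mu|$, which is the first bound. As $|\log u|\le2|u-1|$ for $\re u\ge\frac12$, we also get $|\kappa|\le C(|\mu-1|+y^{-1/2})$. Now use $2\pi|\mu-1|\le|H'|+|\kappa'|$ and \eqref{kappa basic}.
\end{proof}

Write $S_{X}(f)=\sum_{x\in X}f(x)-\int f\,dx$. By an \emph{annulus} we mean a set $A=\{z:\im z\ge0,\ r<|z-x_{A}|<R\}$ with $x_{A}\in\R$ and $1\le r<R$. We attach to it
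\[
\Lambda_{A}=\log\frac{R}{r},\qquad\varphi_{A}(z)=\log^{+}\frac{R}{\max(|z-x_{A}|,r)}.
\]

\begin{proposition}\label{prop:exp}
The following bounds hold for $\Sine$, and for $\CBE_{N}$ when $N$ is large in terms of the support of the test function.
\begin{itemize}
\item[\emph{(a)}] Let $F$ be a real, compactly supported Lipschitz function on the closed upper half-plane, and $f=F|_{\R}$. Then
\[
\E e^{S_{X}(f)}\le\exp\Big(\frac{1}{2\pi\beta}\iint|\nabla F|^{2}+\frac12\int|f'|\Big).
\]
\item[\emph{(b)}] Let $\lambda,\delta>0$. There is $C=C(\beta,\lambda,\delta)$ such that for every finite family $\cA$ of disjoint annuli and all signs $\sigma_{A}=\pm1$,
\[
\E\exp\Big(\lambda\sum_{A\in\cA}\sigma_{A}S_{X}(\varphi_{A})\Big)\le\exp\Big(\frac{(1+\delta)\lambda^{2}}{2\beta}\sum_{A\in\cA}\Lambda_{A}+C\,\#\cA\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
By Fatou's lemma it is enough to treat $\CBE_{N}$. On $\T_{N}$ we have $(\im\log P)'=\pi(1-\sum_{j}\delta_{x_{j}})$, so
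\begin{equation}\label{split}
S_{X}(f)=\frac{1}{\pi}\int f'\im H\,dx-\frac{1}{\pi}\int f'\im\kappa\,dx.
\end{equation}
By Proposition \ref{prop:domination} and Parseval's identity, the first term is the conditional expectation of a centered Gaussian with variance $\frac{2}{\beta}\sum_{k\in\mathbb{Z}}|k||\hat f_{k}|^{2}$, where $\hat f_{k}=N^{-1}\int f\ee^{-k}dx$. The harmonic extension of $f$ to $\T_{N}\times\R_{+}$ has Dirichlet energy $2\pi\sum|k||\hat f_{k}|^{2}$. By the Dirichlet principle, the variance is at most $(\pi\beta)^{-1}\iint|\nabla F|^{2}$. Together with $|\im\kappa|\le\pi/2$, this proves (a).

For (b), take $F=\sum\sigma_{A}\varphi_{A}$. The annuli are disjoint, so $\iint|\nabla F|^{2}=\pi\sum\Lambda_{A}$. By H\"older's inequality with exponents $1+\delta$ and $1+1/\delta$, it remains to show that for each $t>0$
\begin{equation}\label{to show}
\E\exp\Big(t\Big|\int f'\im\kappa\,dx\Big|\Big)\le e^{C(\beta,t)\#\cA}.
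\end{equation}
For $j\ge0$ let $\psi_{A,j}$ be the restriction of $\varphi_{A}'$ to $2^{j}\le|x-x_{A}|<2^{j+1}$. Its $L^{1}$ norm is at most $2$, its supremum at most $2^{-j}$, and its total variation at most $C2^{-j}$. Let $y_{j}=2^{j/2}$ and let $\mathcal{P}_{y}$ be the Poisson kernel. Then
\[
\|\psi_{A,j}-\mathcal{P}_{y_{j}}*\psi_{A,j}\|_{1}\le C\int\mathcal{P}_{y_{j}}(x)\min(1,2^{-j}|x|)\,dx\le C2^{-j/4}.
\]
Since $\im\kappa$ is bounded and harmonic, we may replace $\im\kappa(x)$ by $\im\kappa(x+iy_{j})$ in $\int\psi_{A,j}\im\kappa$, with an error $C2^{-j/4}$. Lemma \ref{lem:kappa} then gives
\[
\Big|\int f'\im\kappa\,dx\Big|\le C\#\cA+C\Theta(H),\qquad\Theta(H)=\sum_{j}\int\chi_{j}(x)|H'(x+iy_{j})|\,dx,
\]
where $\chi_{j}=\sum_{A}|\psi_{A,j}|$. The functional $\Theta$ is convex, so by Proposition \ref{prop:domination} we may replace $H$ by $G$.

We have $\|\chi_{j}\|_{1}\le2\#\cA$, whence $\E\Theta(G)\le C\#\cA\sum_{j}y_{j}^{-1}\le C\#\cA$. By disjointness $\|\chi_{j}\|_{2}^{2}\le2^{1-j}\#\cA$, and by Parseval's identity $\int_{\T_{N}}|G'(x+iy)|^{2}dx\le Cy^{-1}\sum|g_{k}|^{2}$. So $\Theta(G)$ is a $C\sqrt{\#\cA}$-Lipschitz function of $(g_{k})$ for the $\ell^{2}$ norm. Gaussian concentration yields \eqref{to show}.
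\end{proof}

We record a consequence of (a). For $T\ge2$ let $\phi_{T}(x)=(1+x/T)\mathbf{1}_{[-T,0]}(x)$. This function lies between $\min(\phi_{T},|x|)$ and $\phi_{T}+(1-x)\mathbf{1}_{(0,1]}$. These two are Lipschitz, have total variation at most $2$, and their integrals differ by at most $1$. Extending them to the half-plane linearly in the polar angle gives Dirichlet energy $O(\log T)$. Applying (a) to them with the factors $\pm(\log T)^{-1/2}$, we get
\begin{equation}\label{fourth}
\E S_{X}(\phi_{T})^{4}\le C\log^{2}T,\qquad\E\big(X(0,T]-T\big)^{4}\le C\log^{2}T.
\end{equation}
The second bound holds because $\mathbf{1}_{[0,T]}$ is the sum of a translate and a reflection of $\phi_{T}$.

\section{Multiscale analysis for $\beta>8$}\label{sec:multi}

Fix $\delta>0$ such that
\[
\theta:=\frac{\beta}{8}(1-9\delta)>1,\qquad\mbox{and put}\qquad M=\frac{6}{\delta}\sum_{j\ge1}2^{-\delta j},\qquad d_{j}=M2^{(1+\delta)j}.
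\]
This section is deterministic. We are given a locally finite set $Z_{0}\subset\R$ and a signed measure $q$ that puts a charge $\pm1$ at each of its points. Later $q$ will be the difference of two configurations.

\subsection{Removal of neutral sets}
The \emph{size} of a finite nonempty set $U$ is $\|U\|=\#U\,(1+\diam U)$. For $j\ge1$, call $U\subset Z_{j-1}$ \emph{$j$-removable} if
\[
q(U)=0,\qquad\|U\|\le2^{j},\qquad\dist(U,Z_{j-1}\setminus U)>d_{j}.
\]
Let $Z_{j}$ be $Z_{j-1}$ with all $j$-removable sets taken away. Since $\diam U<2^{j}<d_{j}$, the convex hulls of distinct $j$-removable sets are at distance more than $d_{j}$ from each other and from $Z_{j}$. If $U$ is $j$-removable and $\varphi$ is Lipschitz, then neutrality gives
\begin{equation}\label{dipole}
\Big|\int_{U}\varphi\,dq\Big|\le2^{j}\,\|\varphi'\|_{L^{\infty}(\mathrm{hull}\,U)}.
\end{equation}

\begin{lemma}\label{lem:removal}
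Let $n\ge0$.
\begin{itemize}
\item[\emph{(a)}] If $U\subset Z_{n}$ satisfies $2\|U\|\le2^{n}$ and $\dist(U,Z_{n}\setminus U)>M(2\|U\|)^{1+\delta}$, then $q(U)\ne0$.
\item[\emph{(b)}] If $A$ is an annulus with $\dist(x_{A},Z_{n})\le1$, then $\big|\int_{Z_{0}\setminus Z_{n}}\varphi_{A}\,dq\big|\le\delta(1+\Lambda_{A})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $q(U)=0$, and let $j=\lceil\log_{2}\|U\|\rceil\in[1,n]$. The points of $Z_{n}\setminus U$ are farther than $d_{j}$ from $U$ by assumption. So are those of $Z_{j-1}\setminus Z_{n}$, which were removed at stages $j'\in[j,n]$ while $U$ was present. Thus $U$ is $j$-removable, which contradicts $U\subset Z_{n}$.

(b) Fix $j\le n$. No $j$-removable set has $x_{A}$ in its hull. Consider those whose hull meets $[x_{A}+r,x_{A}+R]$, and let $x_{A}+t_{1}<x_{A}+t_{2}<\ldots$ be their left endpoints. Then $t_{1}>d_{j}-1$, $t_{k+1}-t_{k}>d_{j}$, and $r\le t_{k}\le R$ for $k\ge2$. For $k\ge3$ we have $1/t_{k}\le d_{j}^{-1}\log(t_{k}/t_{k-1})$. By \eqref{dipole}, these sets contribute at most $\sum_{k}2^{j}/t_{k}\le2^{j}d_{j}^{-1}(3+\Lambda_{A})$. The same holds to the left of $x_{A}$. Summing over $j$ and using the definition of $M$ gives the claim.
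\end{proof}

\subsection{Construction of the annuli}
Fix $n\ge0$. Call a sequence of integers $\vec y=(y_{1}\le\ldots\le y_{m})$ \emph{admissible} if $y_{i+1}-y_{i}<2^{n}$ for all $i$. For such a sequence put
\[
k_{i}=\lceil\log_{2}(1+y_{i+1}-y_{i})\rceil\le n,\qquad\hh(\vec y)=n+\sum_{i=1}^{m-1}k_{i}.
\]
We call $\vec y$ a \emph{witness} if $y_{i}=\lfloor x_{i}\rfloor$ for consecutive points $x_{1}<\ldots<x_{m}$ of $Z_{n}$, and one of the following holds: either $m>n$, or all other points of $Z_{n}$ have integer part at distance at least $2^{n}$ from $[y_{1},y_{m}]$. Every point of $Z_{n}$ belongs to a witness. Indeed, start from that point and add neighbours while the sequence stays admissible, until this is impossible or $m=n+1$.

\begin{lemma}\label{lem:annuli}
To each admissible $\vec y$ one can associate a family $\cA$ of at most $2m$ disjoint annuli, depending only on $\vec y$ and $n$, such that $\Lambda=\sum_{A\in\cA}\Lambda_{A}$ satisfies
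\begin{equation}\label{length}
\Lambda\ge(1-5\delta)\,\hh(\vec y)\log2-Cm.
\end{equation}
If $\vec y$ is a witness, there are signs $\sigma_{A}$ such that
\begin{equation}\label{signal}
\sum_{A\in\cA}\sigma_{A}\int\varphi_{A}\,dq\ge(1-\delta)\Lambda-m.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le k<n$, cut $\{1,\ldots,m\}$ between $i$ and $i+1$ whenever $k_{i}>k$, and call the pieces $k$-blocks. A \emph{block} is a set that is a $k$-block for some $k$. Two blocks are nested or disjoint, so there are at most $2m$ of them. A block $B$ is a $k$-block exactly for $k_{-}(B)\le k<k_{+}(B)$. Here $k_{-}(B)$ is the largest $k_{i}$ among the gaps inside $B$ (or $0$ if there is none), and $k_{+}(B)$ is the minimum of $n$ and the $k_{i}$ of the gaps adjacent to $B$. With $\hh=\hh(\vec y)$, we claim that
\begin{equation}\label{sums}
\sum_{B}\big(k_{+}(B)-k_{-}(B)\big)=\hh,\qquad\sum_{B}k_{-}(B)\le\hh,\qquad\sum_{B}\log_{2}\#B\le\delta\hh+Cm.
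\end{equation}
The first identity holds because there are $1+\#\{i:k_{i}>k\}$ $k$-blocks. The second holds because a block with $k_{-}(B)>0$ is determined by any gap inside it with $k_{i}=k_{-}(B)$. For the third, use $\log_{2}\#B\le\delta k_{-}(B)+2^{-\delta k_{-}(B)}\#B$ and the fact that blocks with the same $k_{-}$ are disjoint.

Let $x_{B}=\min_{i\in B}y_{i}$ and
\[
r_{B}=M\big(4(\#B)^{2}2^{k_{-}(B)}\big)^{1+\delta},\qquad R_{B}=2^{k_{+}(B)-3}.
\]
We keep the blocks with $r_{B}<R_{B}$, except that if $m>n$ we discard those containing $1$ or $m$. Let $\cA$ consist of the annuli with center $x_{B}$ and radii $r_{B},R_{B}$, for the kept blocks.

A gap adjacent to $B$ has length at least $2^{k_{+}(B)-1}=4R_{B}$, so disjoint blocks have disjoint outer discs. If $B'\subsetneq B$, then $k_{+}(B')\le k_{-}(B)$ and $|x_{B'}-x_{B}|\le2^{k_{-}(B)}\#B$, so the outer disc of $B'$ lies in the inner disc of $B$. Thus the annuli are disjoint.

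For every block,
\[
k_{+}-k_{-}\ge\log_{2}(R_{B}/r_{B})\ge(k_{+}-k_{-})-\delta k_{-}-4\log_{2}\#B-C.
\]
The sum of $k_{+}-k_{-}$ over the blocks containing $1$ or $m$ is at most $2n$, which is less than $2m$ when these blocks are discarded. So \eqref{sums} implies \eqref{length}.

Now let $\vec y$ be a witness, $B$ a kept block with annulus $A$, and $U=\{x_{i}:i\in B\}$. Then $U\subset[x_{B},x_{B}+2^{k_{-}(B)}\#B]$. Hence $U$ lies in the inner disc of $A$, and
\[
M(2\|U\|)^{1+\delta}\le r_{B}<R_{B}<2^{n}.
\]
The other points of $Z_{n}$ are at distance at least $4R_{B}-1>R_{B}$ from $U$ and from $x_{B}$. By Lemma \ref{lem:removal}(a), $q(U)$ is a nonzero integer, and $\int_{Z_{n}}\varphi_{A}\,dq=q(U)\Lambda_{A}$. Let $\sigma_{A}$ be the sign of $q(U)$. Lemma \ref{lem:removal}(b) gives $\sigma_{A}\int\varphi_{A}\,dq\ge(1-\delta)\Lambda_{A}-\delta$, and \eqref{signal} follows.
\end{proof}

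\section{Proof of Theorem \ref{thm:large}}\label{sec:proof large}

Let $X'$ be a conditionally independent copy of $X$ given $Y$. Then $(X',Y)$ has the law of $(X,Y)$, and the triple $(X,X',Y)$ is stationary. We apply Section \ref{sec:multi} to $q=\sum_{x\in X}\delta_{x}-\sum_{x\in X'}\delta_{x}$. Note that
\[
Z_{0}\subset(X\setminus Y)\cup(X'\setminus Y),\qquad V(L)=\tfrac12\E\big[q(0,L]^{2}\big].
\]

\subsection{Probability that a charge survives $n$ stages}
Let $E_{n}$ be the event that $Z_{n}$ meets $[-2^{n+1},2^{n+1}]$. We show that for $s\le s_{0}(\beta)$,
\begin{equation}\label{En}
\PP(E_{n})\le Cs^{\delta/2}\,2^{-(\theta-1)n},\qquad n\ge0.
\end{equation}
Fix an admissible $\vec y$ of length $m$. We bound the probability that it is a witness in two ways.

First, if it is a witness, then by \eqref{signal} there is a choice of signs such that $f=\sum\sigma_{A}\varphi_{A}$ satisfies $\max(S_{X}(f),S_{X'}(-f))\ge\frac12((1-\delta)\Lambda-m)$. There are at most $4^{m}$ choices. Markov's inequality, Proposition \ref{prop:exp}(b) with $\lambda=\beta/2$, and \eqref{length} give
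\begin{equation}\label{first bound}
\PP(\vec y\mbox{ is a witness})\le C^{m}\exp\Big(-\frac{\beta}{4}(1-\delta)\Lambda+\frac{\beta}{8}(1+\delta)\Lambda\Big)\le C^{m}2^{-\frac{\beta}{8}(1-8\delta)\hh(\vec y)}.
\end{equation}

Second, if it is a witness, then $X\setminus Y$ or $X'\setminus Y$ has at least $m/2$ points in $I=\bigcup_{i}[y_{i},y_{i}+1)$. Given $X$, the mean of $s^{-(X\setminus Y)(I)}$ is $(2-s)^{X(I)}$. Proposition \ref{prop:exp}(a) with $F(z)=(1-\dist(z,I))_{+}$ shows that $\E2^{X(I)}\le C^{m}$. Hence
\begin{equation}\label{second bound}
\PP(\vec y\mbox{ is a witness})\le C^{m}s^{m/2}.
\end{equation}

The geometric mean of \eqref{first bound} and \eqref{second bound} with weights $1-\delta$ and $\delta$ is at most
\[
(Cs^{\delta/2})^{m}\,2^{-\theta n}\prod_{i=1}^{m-1}(1+y_{i+1}-y_{i})^{-\theta}.
\]
On $E_{n}$ there is a witness with $|y_{i}|\le2^{n+1}$ for some $i$. There are at most $5m2^{n}$ choices for the pair $(i,y_{i})$. Summing over these and over the gaps, we get
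\[
\PP(E_{n})\le5\cdot2^{-(\theta-1)n}\sum_{m\ge1}m\Big(Cs^{\delta/2}\sum_{k\ge1}k^{-\theta}\Big)^{m}.
\]
Since $\theta>1$, this proves \eqref{En}.

\subsection{Conclusion}
By \eqref{En}, almost surely only finitely many $E_{n}$ occur. In particular every point of $Z_{0}$ is removed at some stage. For $t\in\R$ let
\[
D(t)=\sum_{U}q\big(U\cap(-\infty,t]\big),
\]
where the sum is over all removed sets. Only those whose hull contains $t$ contribute, and there is at most one of these at each stage. If the hull of a $j$-removable set contains $0$, then $E_{j-1}$ occurs. So the sum defining $D(0)$ is finite, and it vanishes if no $E_{n}$ occurs. By stationarity, $D(L)$ has the same law as $D(0)$. Since $q(0,L]=D(L)-D(0)$, we get $V(L)\le2\E D(0)^{2}$.

Suppose that $n$ is the largest index for which $E_{n}$ occurs, and let $T=2^{n+2}$. Then all charges in $[-T,T]$ are removed by stage $n+1$. The function $\phi_{T}-\mathbf{1}_{(-\infty,0]}$ is Lipschitz, with derivative $T^{-1}\mathbf{1}_{[-T,0]}$, and at most $1+T/d_{j}$ hulls of $j$-removable sets meet $[-T,0]$. By \eqref{dipole},
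\[
\Big|D(0)-\int\phi_{T}\,dq\Big|\le\sum_{j=1}^{n+1}\frac{2^{j}}{T}\Big(1+\frac{T}{d_{j}}\Big)\le2.
\]
As $\int\phi_{T}\,dq=S_{X}(\phi_{T})-S_{X'}(\phi_{T})$, the Cauchy--Schwarz inequality, \eqref{fourth} and \eqref{En} give
\[
\E D(0)^{2}\le C\sum_{n\ge0}(n+1)\PP(E_{n})^{1/2}\le Cs^{\delta/4}.
\]
This proves Theorem \ref{thm:large}. \qed

\section{Moving a missing level for $\beta<8$}\label{sec:move}

In this section $X\sim\CBE_{N}$ and $Y$ is its thinning. We set
\[
\gamma=\frac{\beta}{2},\qquad a=\frac{\gamma^{2}}{2\beta}=\frac{\beta}{8}<1,\qquad J=[\ell,2\ell],
\]
where $\ell\ge8$ and $N\ge64\ell$. Note that $\gamma=4a$.

\begin{proposition}\label{prop:move}
There exist $\epsilon,C,C_{0}>0$, depending only on $\beta$, with the following property. If $\ell\ge(2/s)^{C_{0}}$, there is a probability measure $\mathbb{Q}$ on quadruples $(W,u,v,Y)$, where $W$ is a configuration of $N-1$ points, $Y\subset W$, $u\in J$ and $v\in-J$, such that the laws of $(W\cup\{u\},Y)$ and of $(W\cup\{v\},Y)$ both have densities with respect to the law of $(X,Y)$ that are bounded by $C$ in $L^{1+\epsilon}$.
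\end{proposition}

Let $\varrho$ be the symmetric joint density of $\CBE_{N}$ on $\T_{N}^{N}$. We will obtain $\mathbb{Q}$ from the finite measure
\[
\nu(dW,du,dv)=N\sqrt{\varrho(W,u)\varrho(W,v)}\,dW\,du\,dv\qquad\mbox{on }\T_{N}^{N-1}\times J\times(-J).
\]
By \eqref{dyson} and Stirling's formula,
\begin{equation}\label{nu}
\nu(dW,du,dv)=c_{N}|P_{W}(u)|^{\gamma}|P_{W}(v)|^{\gamma}\,\CBE_{N-1}(dW)\,du\,dv,\qquad c_{N}\asymp N^{-4a}.
\end{equation}

\subsection{The mass of $\nu$}
Given $K\ge1$, call a pair $(W,u)$ \emph{regular} if $|P_{W}(z)|\le K|P_{W}(u)|$ for all complex $z$ with $|z-u|\le4$.

\begin{lemma}\label{lem:mass}
For $K=K(\beta)$ large enough, the set where both $(W,u)$ and $(W,v)$ are regular has $\nu$-measure at least $c\,\ell^{2-2a}$.
\end{lemma}

\begin{proof}
Let $W\sim\CBE_{N-1}$, fix $u\in J$ and $v\in-J$, and expand
\[
F(t)=\prod_{x\in W}\big(1-t\,\ee(u-x)\big)^{\gamma/2}\big(1-t\,\ee(v-x)\big)^{\gamma/2}=\sum_{k\ge0}F_{k}t^{k}.
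\]
By rotation invariance $\E|F(t)|^{2}$ is constant on $|t|=1$, so $\E|P_{W}(u)P_{W}(v)|^{\gamma}=\sum_{k}\E|F_{k}|^{2}$. The coefficient $F_{k}$ is a polynomial in $p_{1},p_{2},\ldots$ of weight $k$. In the notation of \eqref{jack}, and with $\tau=e^{-8\pi/N}$,
\[
\sum_{k}\|F_{k}\|_{G}^{2}\,\tau^{k}=\E e^{\gamma\re(G(u+2i)+G(v+2i))}=\exp\Big(a\sum_{k\ge1}\frac{\tau^{k}}{k}|\ee(u)^{k}+\ee(v)^{k}|^{2}\Big).
\]
By \eqref{cov}, this is at least $cN^{4a}\ell^{-2a}$. Differentiating in $\tau$ shows that the mean of $k$ for the weights $\|F_{k}\|_{G}^{2}\tau^{k}$ is at most $4a\tau/(1-\tau)\le(N-1)/4$. So at least half of the sum comes from $k\le(N-1)/2$, where \eqref{jack} applies. Therefore $\E|P_{W}(u)P_{W}(v)|^{\gamma}\ge cN^{4a}\ell^{-2a}$. By \eqref{nu}, the total mass of $\nu$ is at least $c\ell^{2-2a}$.

By subharmonicity and \eqref{vertical},
\[
\sup_{|z-u|\le4}|P_{W}(z)|^{\gamma}\,|P_{W}(v)|^{\gamma}\le C\int_{u-5}^{u+5}|P_{W}(x+5i)P_{W}(v+5i)|^{\gamma}\,dx.
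\]
The right side has expectation at most $CN^{4a}\ell^{-2a}$, by \eqref{kappa basic}, Proposition \ref{prop:domination} with $n=N-1$, and \eqref{cov}. Hence the set where $(W,u)$ is not regular has $\nu$-measure at most $CK^{-\gamma}\ell^{2-2a}$. The same holds for $(W,v)$, and the lemma follows.
\end{proof}

We fix this $K$. To define $\mathbb{Q}$, we restrict $\nu$ to the set of Lemma \ref{lem:mass}, normalize it, and obtain $Y$ by deleting each point of $W$ independently with probability $s$. The reflection $x\mapsto-x$ exchanges the roles of $u$ and $v$, so it is enough to study the density $\mathcal{D}$ of $(W\cup\{u\},Y)$.

\subsection{Reduction to the Gaussian field}
For $u\in X$, write $W=X\setminus\{u\}$ and
\[
\omega_{u}=\ell^{2a-2}\int_{-J}\Big|\frac{P_{W}(v)}{P_{W}(u)}\Big|^{\gamma}dv.
\]
Let $\mathcal{R}$ be the set of $u\in X\cap J$ such that $(W,u)$ is regular. Since $\sqrt{\varrho(W,u)\varrho(W,v)}=\varrho(W,u)|P_{W}(v)/P_{W}(u)|^{\gamma}$, Lemma \ref{lem:mass} gives
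\begin{equation}\label{density}
\mathcal{D}(X,Y)\le\frac{C}{s}\sum_{u\in\mathcal{R}}\omega_{u}\mathbf{1}_{u\notin Y}.
\end{equation}
For independent variables $\chi_{u}\ge0$ and $0<\epsilon\le1$ one has $\E(\sum\chi_{u})^{1+\epsilon}\le(\sum\E\chi_{u})^{1+\epsilon}+\sum\E\chi_{u}^{1+\epsilon}$. To see this, bound $(\sum\chi_{u})^{1+\epsilon}$ by $\sum_{u}\chi_{u}\big(\chi_{u}^{\epsilon}+(\sum_{u'\ne u}\chi_{u'})^{\epsilon}\big)$ and use Jensen's inequality. We apply this to \eqref{density} conditionally on $X$, and find
\begin{equation}\label{density moment}
\E\mathcal{D}^{1+\epsilon}\le C\,\E\Big(\sum_{u\in\mathcal{R}}\omega_{u}\Big)^{1+\epsilon}+Cs^{-\epsilon}\,\E\sum_{u\in\mathcal{R}}\omega_{u}^{1+\epsilon}.
\end{equation}

Let $u\in\mathcal{R}$, and recall that $P_{X}(z)=(1-\ee(z-u))P_{W}(z)$. For $v\in-J$, \eqref{vertical} and \eqref{kappa basic} give
\[
|P_{W}(v)|\le C\frac{N}{\ell}\,e^{\re H(v+i)}.
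\]
By regularity, $|P_{X}|\le C|P_{W}(u)|/N$ on the disc $|z-u|\le4$. Cauchy's estimate and Lemma \ref{lem:kappa} then give
\[
e^{\re H(x+i)}\le\frac{C}{N}|P_{W}(u)|\qquad\mbox{for }x\in[u-1,u+1].
\]
Consequently $\omega_{u}\le C\rho_{H}(x)$ for all $x\in[u-1,u+1]$, where
\[
\rho_{H}(x)=\ell^{-2-2a}\int_{-J}e^{\gamma\re(H(v+i)-H(x+i))}\,dv.
\]
Cauchy's estimate also gives $|P_{W}'|\le K|P_{W}(u)|$ on $[u-1,u+1]$, so the points of $\mathcal{R}$ are at least $1/K$ apart. The intervals $[u-1,u+1]\cap J$, $u\in\mathcal{R}$, thus have length at least $1$ and bounded overlap. So the two sums in \eqref{density moment} are bounded by $C\int_{J}\rho_{H}$ and $C\int_{J}\rho_{H}^{1+\epsilon}$. Both $(\int_{J}\rho_{H})^{1+\epsilon}$ and $\int_{J}\rho_{H}^{1+\epsilon}$ are convex in $H$, and Proposition \ref{prop:domination} yields
\begin{equation}\label{density gauss}
\E\mathcal{D}^{1+\epsilon}\le C\,\E\Big(\int_{J}\rho_{G}\Big)^{1+\epsilon}+Cs^{-\epsilon}\,\E\int_{J}\rho_{G}^{1+\epsilon}.
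\end{equation}

\subsection{Moments of the Gaussian chaos}
Proposition \ref{prop:move} follows from \eqref{density gauss} and the next lemma, which is where $\beta<8$ is essential.

\begin{lemma}
If $0<2\epsilon<1-a$, then $\E(\int_{J}\rho_{G})^{1+\epsilon}\le C$ and $\E\int_{J}\rho_{G}^{1+\epsilon}\le C\ell^{-c}$, with constants depending on $\beta$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $t=2\epsilon$ and $\Psi(z)=\gamma\re(G(z)-G(i\ell))$. On the rectangle $|\re z|\le2\ell$, $1\le\im z\le2\ell$, formula \eqref{cov} gives
\[
\E[\Psi(z)\Psi(z')]=2a\log\frac{\ell}{|z-\overline{z'}|}+O(1).
\]
Put $\mathcal{M}_{\pm}=\ell^{-1-a}\int_{\mp J}e^{\pm\Psi(x'+i)}dx'$. Then $\rho_{G}(x)=\ell^{-1-a}e^{-\Psi(x+i)}\mathcal{M}_{+}$ and $\int_{J}\rho_{G}=\mathcal{M}_{+}\mathcal{M}_{-}$. For $v\in\mp J$ let
\[
\mathcal{M}_{\pm}(v)=\ell^{-1-a}\int_{\mp J}e^{\pm\Psi(x'+i)}\Big(\frac{\ell}{1+|x'-v|}\Big)^{2a}dx'.
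\]

We claim that $\E\mathcal{M}_{\pm}(v)^{t}\le C$. By symmetry we take the sign $+$. For $r=1,2,4,\ldots$ with $r\le2\ell$, the region $r\le1+|x'-v|<2r$ contributes at most $(\ell/r)^{2a}e^{\Psi(v+ir)}\mathcal{B}_{r}$, where $\mathcal{B}_{r}$ is the integral of $\ell^{-1-a}e^{\Psi(x'+i)-\Psi(v+ir)}$ over that region. The exponent there has variance $2a\log r+O(1)$, so $\E\mathcal{B}_{r}\le C(r/\ell)^{1+a}$. By H\"older's inequality, the $t$-th moment of this contribution is at most
\[
\Big(\frac{\ell}{r}\Big)^{2at}(\E\mathcal{B}_{r})^{t}\Big(\E e^{\frac{t}{1-t}\Psi(v+ir)}\Big)^{1-t}\le C\Big(\frac{r}{\ell}\Big)^{t(1-a-t)/(1-t)}.
\]
The last exponent is positive, so the claim follows from the subadditivity of $x\mapsto x^{t}$.

For $x\in J$ and $v\in-J$, the weight $e^{\Psi(v+i)-\Psi(x+i)}$ has mean at most $C\ell^{2a}$. Tilting the Gaussian measure by this weight adds to $\Psi(z)$ its covariance with $\Psi(v+i)-\Psi(x+i)$. Up to bounded factors, this turns $\mathcal{M}_{+}$ into $\mathcal{M}_{+}(v)$, $\mathcal{M}_{-}$ into $\mathcal{M}_{-}(x)$, and $e^{-\Psi(x+i)}$ into $\ell^{2a}e^{-\Psi(x+i)}$. Writing out one factor $\rho_{G}$ as an integral of these weights, we obtain
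\begin{align*}
\E\Big(\int_{J}\rho_{G}\Big)^{1+\epsilon}&\le C\sup_{x,v}\E\big(\mathcal{M}_{+}(v)\mathcal{M}_{-}(x)\big)^{\epsilon}\le C,\\
\E\int_{J}\rho_{G}^{1+\epsilon}&\le C\sup_{x,v}\E\big(\ell^{a-1}e^{-\Psi(x+i)}\mathcal{M}_{+}(v)\big)^{\epsilon}\le C\ell^{-\epsilon(1-a-at)},
\end{align*}
where the last step in each line uses the Cauchy--Schwarz inequality and the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:proof small}

The upper bound follows from \eqref{fourth}. For the lower bound we add up the contributions of the dyadic scales $\ell$.

\subsection{Reduction to the circular ensemble}
This subsection holds for every $\beta$. Let $V_{N}(L)$ be the quantity \eqref{def V} for $\CBE_{N}$. The pairs $(X,Y)$ converge in law as $N\to\infty$, and $X(0,L]^{2}$ is uniformly integrable by \eqref{fourth}. For a bounded function $g$ that is continuous in the vague topology, it follows that $\E(X(0,L]-g(Y))^{2}\ge\limsup_{N}V_{N}(L)$, the left side referring to $\Sine$. Such functions are dense in $L^{2}$ of the law of $Y$, so
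\begin{equation}\label{transfer}
V(L)\ge\limsup_{N\to\infty}V_{N}(L).
\end{equation}
On the circle, let $v_{k}=\E|p_{k}-\E[p_{k}\mid Y]|^{2}$. By rotation invariance and Parseval's identity for $x\mapsto X(x,x+L]$,
\begin{equation}\label{spectral}
V_{N}(L)=2\sum_{k\ge1}\frac{\sin^{2}(\pi kL/N)}{\pi^{2}k^{2}}\,v_{k}.
\end{equation}

\subsection{Summation over scales}
Let $\ell$ be as in Proposition \ref{prop:move}, with $\ell\le L/16$. Let $I_{\ell}$ be the set of integers $k$ with $N/(16\ell)<k\le N/(8\ell)$, and put
\[
f(x)=\frac{3}{\#I_{\ell}}\sum_{k\in I_{\ell}}\sin\frac{2\pi kx}{N}.
\]
Then $f\ge1$ on $J$ and $f\le-1$ on $-J$. Let $g(Y)=\E[S_{X}(f)\mid Y]$. Under $\mathbb{Q}$, the numbers $S_{W\cup\{u\}}(f)$ and $S_{W\cup\{v\}}(f)$ differ by at least $2$, so at least one of them differs from $g(Y)$ by $1$ or more. Proposition \ref{prop:move} and H\"older's inequality give
\[
1\le2C\,\PP\big(|S_{X}(f)-g(Y)|\ge1\big)^{\epsilon/(1+\epsilon)}.
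\]
Hence $\E|S_{X}(f)-g(Y)|^{2}\ge c$. By rotation invariance, the errors for different Fourier modes are orthogonal, so
\begin{equation}\label{one scale}
\sum_{k\in I_{\ell}}v_{k}\ge c\,(N/\ell)^{2}.
\end{equation}
By \eqref{jack}, $v_{k}\le Ck\le CN/\ell$ on $I_{\ell}$. For $\eta_{0}>0$ and $N\ge L/\eta_{0}$, at most $\eta_{0}N/\ell$ elements of $I_{\ell}$ satisfy $|\sin(\pi kL/N)|<\eta_{0}$, because $\ell\le L/16$. If $\eta_{0}=\eta_{0}(\beta)$ is small, these elements contribute at most half of the right side of \eqref{one scale}. So the range $I_{\ell}$ contributes at least $c$ to \eqref{spectral}.

The ranges $I_{\ell}$ are disjoint when $\ell$ runs over the powers of $2$, and at least $\log_{2}L-C\log(2/s)$ such values of $\ell$ are allowed. Together with \eqref{transfer}, this proves Theorem \ref{thm:small}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is Chebyshev's inequality. For (b), let $X'$ be a conditionally independent copy of $X$ given $Y$, and $\Delta=X(0,L]-X'(0,L]$. For large $L$ we have $\E\Delta^{2}=2V(L)\ge c\log L$, while $\E\Delta^{4}\le C\log^{2}L$ by \eqref{fourth}. The Paley--Zygmund inequality gives $\PP(|\Delta|\ge2c\sqrt{\log L})\ge2c$ for a smaller $c$. On this event, $g(Y)$ is at distance at least $c\sqrt{\log L}$ from $X(0,L]$ or from $X'(0,L]$.
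\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:proof two}

Let $\beta=2$ and $X\sim\CBE_{N}$. In this section constants may depend on $s$. In view of \eqref{sine variance}, \eqref{fourth} and \eqref{transfer}, it suffices to show that
\begin{equation}\label{goal two}
\limsup_{N\to\infty}\Var\big(\E[X(0,L]\mid Y]\big)=o(\log L)\qquad\mbox{as }L\to+\infty.
\end{equation}
Let $\tilde v_{k}=\E|\E[p_{k}\mid Y]|^{2}$, so that $\tilde v_{k}\le\E|p_{k}|^{2}=\min(k,N)$. The variance in \eqref{goal two} is given by \eqref{spectral} with $\tilde v_{k}$ in place of $v_{k}$, and the terms with $k<N/L$ or $k>N$ contribute $O(1)$. Put
\[
\mathcal{L}(y)=y\,\E[(\log P_{X})'(iy)\mid Y],\qquad\mbox{so that}\qquad\E|\mathcal{L}(y)|^{2}=\Big(\frac{2\pi y}{N}\Big)^{2}\sum_{k\ge1}\tilde v_{k}e^{-4\pi ky/N}.
\]
For $L\ge2$ it follows that
\begin{equation}\label{reduction two}
\Var\big(\E[X(0,L]\mid Y]\big)\le C+C\sum_{N/L\le k\le N}\frac{\tilde v_{k}}{k^{2}}\le C+C\int_{1}^{L}\E|\mathcal{L}(y)|^{2}\,\frac{dy}{y}.
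\end{equation}

\subsection{A formula for the conditional mean}
We regard functions of $z$ also as functions of $\zeta=\ee(z)$. Primes denote derivatives in $z$, and $\langle\cdot\rangle$ denotes the average over $\T_{N}$. Let $n=N-\#Y$. Given $Y$, the missing levels form the $n$-point orthogonal polynomial ensemble on the unit circle with weight $|P_{Y}|^{2}$. Let $\alpha_{k},\Phi_{k},\Phi_{k}^{*},b_{k},\ff_{k},h_{k}$ be associated with this weight as in Appendix \ref{app:opuc}, and let
\[
\mathcal{U}=P_{Y}\Phi_{n}^{*}.
\]

\begin{lemma}\label{lem:two}
For $\im z>0$,
\begin{equation}\label{cond mean}
\E[(\log P_{X})'\mid Y]=\frac{\mathcal{U}'}{\mathcal{U}}-\frac{\zeta\,b_{n}'\,\ff_{n}}{1-\zeta b_{n}\ff_{n}}.
\end{equation}
Moreover,
\begin{equation}\label{bounds two}
\E\langle|\mathcal{U}|^{2}\rangle\le\frac1s,\qquad\E\log^{+}\frac{1}{|\mathcal{U}(z)|}\le\frac12\log\Big(1+\frac1s\Big),\qquad\E\log\frac{1}{1-|\ff_{n}(z)|^{2}}\le\log\frac1s.
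\end{equation}
\end{lemma}

\begin{proof}
The conditional intensity of the missing levels is $\sum_{k<n}h_{k}^{-1}|\Phi_{k}P_{Y}|^{2}\,dx/N$. By Khrushchev's formula,
\[
\E[(\log P_{X\setminus Y})'\mid Y]=-\sum_{k<n}\frac{\zeta'b_{k}\ff_{k}}{1-\zeta b_{k}\ff_{k}}.
\]
The recursions \eqref{recursions} give the algebraic identity
\[
1-\zeta b_{k+1}\ff_{k+1}=\frac{(1-|\alpha_{k}|^{2})(1-\zeta b_{k}\ff_{k})}{(1-\alpha_{k}\zeta b_{k})(1-\bar\alpha_{k}\ff_{k})}.
\]
Here $b_{k+1}$ is a function of $\zeta b_{k}$ alone, and $\zeta\ff_{k+1}$ is a function of $\ff_{k}$ alone. Taking the logarithmic derivative with $\ff_{k}$ held fixed, we get
\[
-\frac{\zeta'b_{k}\ff_{k}}{1-\zeta b_{k}\ff_{k}}=\big(\log(1-\alpha_{k}\zeta b_{k})\big)'+\frac{\zeta b_{k}'\ff_{k}}{1-\zeta b_{k}\ff_{k}}-\frac{\zeta b_{k+1}'\ff_{k+1}}{1-\zeta b_{k+1}\ff_{k+1}}.
\]
Summing over $k<n$ and using $b_{0}'=0$ proves \eqref{cond mean}.

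Heine's formula gives $\E[\langle|P_{X}|^{2}\rangle\mid Y]=(n+1)h_{n}$, and \eqref{dyson} gives $\E\langle|P_{X}|^{2}\rangle=N+1$. The number $n$ is Binomial$(N,s)$ and independent of $X$. Therefore
\[
\E\langle|\mathcal{U}|^{2}\rangle=\E h_{n}=(N+1)\,\E\frac{1}{n+1}\le\frac1s.
\]
By rotation invariance, the other two expectations in \eqref{bounds two} may be averaged over $\re z$. The function $\mathcal{U}$ has no zeros in $|\zeta|<1$ and equals $1$ at $\zeta=0$. Thus $\E\log^{+}(1/|\mathcal{U}(z)|)=\E\log^{+}|\mathcal{U}(z)|\le\frac12\log(1+\E|\mathcal{U}(z)|^{2})$, which gives the second bound. Finally, the circular means of $-\log(1-|\ff_{n}|^{2})=\sum_{k\ge1}|\ff_{n}^{k}|^{2}/k$ are at most its mean on the unit circle. By \eqref{szego} and $\langle\log|P_{Y}|^{2}\rangle=0$, that mean equals $\log h_{n}$. Jensen's inequality gives the third bound.
\end{proof}

\subsection{Integration over the scales}
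Let $T\ge4$, and let $\Omega_{y}$ be the event that $|\mathcal{U}(iy)|\ge1/T$ and $1-|\ff_{n}(iy)|\ge1/T$. By \eqref{bounds two}, $\PP(\Omega_{y}^{c})\le C/\log T$. By \eqref{kappa basic} and Proposition \ref{prop:domination}, $\E|\mathcal{L}(y)|^{4}\le C$. Using \eqref{cond mean} on $\Omega_{y}$ and the Cauchy--Schwarz inequality on its complement, we find
\[
\E|\mathcal{L}(y)|^{2}\le2T^{2}y^{2}\,\E\big(|\mathcal{U}'(iy)|^{2}+|b_{n}'(iy)|^{2}\big)+\frac{C}{\sqrt{\log T}}.
\]
Every $F$ in the Hardy space of the disc satisfies $\int_{0}^{\infty}y\langle|F'(\cdot+iy)|^{2}\rangle\,dy\le\frac14\langle|F|^{2}\rangle$, by Parseval's identity. We apply this to $\mathcal{U}$ and to $b_{n}$, and use rotation invariance and \eqref{bounds two}. The result is
\[
\int_{1}^{L}\E|\mathcal{L}(y)|^{2}\,\frac{dy}{y}\le CT^{2}+\frac{C\log L}{\sqrt{\log T}},
\]
uniformly in $N$. With $T=(\log L)^{1/4}$, \eqref{reduction two} gives \eqref{goal two}. This proves Theorem \ref{thm:two}. \qed

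\appendix
\section{Quoted results}\label{app}

\subsection{Orthogonal polynomials on the unit circle}\label{app:opuc}
The following facts can be found in \cite{Simon}. The Schur function $\ff$ of a probability measure $\sigma$ on the unit circle is defined by $\int(1-\zeta\bar\omega)^{-1}d\sigma(\omega)=(1-\zeta\ff(\zeta))^{-1}$. Its Schur parameters are the Verblunsky coefficients of $\sigma$.

Given $\alpha_{0},\alpha_{1},\ldots$ in the open unit disc, let $\Phi_{0}=\Phi_{0}^{*}=1$ and
\[
\Phi_{k+1}=\zeta\Phi_{k}-\bar\alpha_{k}\Phi_{k}^{*},\qquad\Phi_{k+1}^{*}=\Phi_{k}^{*}-\alpha_{k}\zeta\Phi_{k}.
\]
Then $\Phi_{k}^{*}$ has no zeros in $|\zeta|\le1$, and $b_{k}=\Phi_{k}/\Phi_{k}^{*}$ is the finite Blaschke product with Schur parameters $-\bar\alpha_{k-1},\ldots,-\bar\alpha_{0},1$. Let $\ff_{k}$ be the Schur function with parameters $\alpha_{k},\alpha_{k+1},\ldots$. One has
\begin{equation}\label{recursions}
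b_{k+1}=\frac{\zeta b_{k}-\bar\alpha_{k}}{1-\alpha_{k}\zeta b_{k}},\qquad\zeta\ff_{k+1}=\frac{\ff_{k}-\alpha_{k}}{1-\bar\alpha_{k}\ff_{k}}.
\end{equation}
Suppose that the $\Phi_{k}$ are the monic orthogonal polynomials for a weight $\mathcal{W}$ with integrable logarithm, and let $h_{k}=\langle|\Phi_{k}|^{2}\mathcal{W}\rangle$, where $\langle\cdot\rangle$ is the average over the circle. Khrushchev's formula states that the probability measure with density $|\Phi_{k}|^{2}\mathcal{W}/h_{k}$ has Schur function $b_{k}\ff_{k}$. The theorems of Szeg\H{o} and Boyd give
\begin{equation}\label{szego}
\langle\log(1-|\ff_{k}|^{2})\rangle=\sum_{j\ge k}\log(1-|\alpha_{j}|^{2})=\langle\log\mathcal{W}\rangle-\log h_{k}.
\end{equation}

\subsection{The circular $\beta$-ensemble}\label{app:cbe}
\emph{Normalization.} Dyson's integral reads
\begin{equation}\label{dyson}
\int_{\T_{N}^{n}}\prod_{j<k}|\ee(x_{j})-\ee(x_{k})|^{\beta}\,dx=N^{n}\frac{\Gamma(1+\beta n/2)}{\Gamma(1+\beta/2)^{n}}.
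\end{equation}

\noindent\emph{The Killip--Nenciu model.} Let $X\sim\CBE_{n}$ and let $w$ be an independent Dirichlet$(\frac{\beta}{2},\ldots,\frac{\beta}{2})$ vector. By \cite{KN}, the $n$ Verblunsky coefficients of $\sum_{j}w_{j}\delta_{\ee(x_{j})}$ are independent and rotation invariant. For $0\le k\le n-2$ the $k$-th one has squared modulus with law Beta$(1,\frac{\beta}{2}(n-1-k))$, and the last one has modulus $1$.

Now let $\eta,\alpha_{0},\alpha_{1},\ldots$ be independent and rotation invariant, with $|\eta|=1$ and $|\alpha_{k}|^{2}\sim$ Beta$(1,\frac{\beta}{2}(k+1))$. The Schur parameters $-\eta\bar\alpha_{n-2},\ldots,-\eta\bar\alpha_{0},\eta$ of $\eta b_{n-1}$ have the law just described. So $(X,w)$ can be realized by
\begin{equation}\label{KN}
P_{X}=\Phi_{n-1}^{*}\cdot(1-\eta\zeta b_{n-1}),\qquad\frac{\Phi_{n-1}^{*}}{P_{X}}=\sum_{j=1}^{n}\frac{w_{j}}{1-\zeta\,\ee(-x_{j})}.
\end{equation}

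\noindent\emph{Jack orthogonality.} Let $F$ be a polynomial in $p_{1},p_{2},\ldots$ that is homogeneous of weight $k$, where $p_{j}$ has weight $j$. Let $\|F\|_{G}^{2}$ be the mean of $|F|^{2}$ when each $p_{j}$ is replaced by $-\sqrt{2j/\beta}\,g_{j}$. The Jack polynomials with parameter $\alpha=2/\beta$ are orthogonal both for this Gaussian law and for $\CBE_{n}$. For a partition $\lambda$ with at most $n$ parts, the squared norm for $\CBE_{n}$ equals the Gaussian one times
\[
\prod_{(i,j)\in\lambda}\Big(1+\frac{1-\alpha}{n+j\alpha-i}\Big),
\]
see \cite[Section VI.10]{Macdonald} and \cite{JM}. Consequently, as in \cite{JM},
\begin{equation}\label{jack}
c\,\|F\|_{G}^{2}\le\E_{\CBE_{n}}|F|^{2}\le C\,\|F\|_{G}^{2}\qquad\mbox{for }k\le n/2,
\end{equation}
and $(p_{j})_{j\ge1}$ converges to $(-\sqrt{2j/\beta}\,g_{j})_{j\ge1}$ in finite-dimensional distributions as $n\to\infty$.

\end{document}
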